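\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[left=2.5cm,right=2.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sy}{\mathsf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bM}{\mathbf M}
\newcommand{\bX}{\mathbf X}
\newcommand{\hw}{\mathrm{hw}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\End}{End}

\title{Algebraic Bethe ansatz for Q-operators:\\ Rational spin chains of arbitrary type}
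\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We carry out the algebraic Bethe ansatz for the Q-operators and all transfer matrices of closed rational spin chains. The symmetry algebra is any simple Lie algebra, and the quantum space is any highest weight Yangian module with finite-dimensional weight spaces. The Bethe roots need not be generic. The unwanted terms are twisted commutators in a shuffle algebra, and we show that the functionals annihilating them parametrize all states, up to the global symmetry. This completeness holds for every regular twist. For finite-dimensional chains it holds for every diagonal twist, including periodic boundary conditions.
\end{abstract}

\section{Introduction}
The spectrum of an integrable spin chain is encoded in Baxter's Q-functions, which are polynomials whose zeros are the Bethe roots. The same roots enter the eigenvectors that the algebraic Bethe ansatz builds on a reference state~\cite{Faddeev}. The Q-functions are eigenvalues of Q-operators, which for rational $\mathfrak{sl}(n)$ chains were constructed as traces over oscillators in~\cite{BLMS,BFLMS,FLMS}.

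Frassek~\cite{Frassek} connected the two descriptions for the twisted homogeneous Heisenberg chain. He proved that the oscillator Q-operator acts on a Bethe vector by the corresponding Q-function, provided the roots solve the Bethe equations, are distinct and do not differ by $\pm1$. Related computations appear in~\cite{Korff}, and the open chain was treated in~\cite{FS}. Higher rank and exceptional solutions were left aside in~\cite{Frassek}.

Several parts of the general picture are known. For $\mathfrak{gl}(n)$ the nested Bethe vectors diagonalize all higher transfer matrices~\cite{MTV06}. Liashyk, Pakuliak and Ragoucy recently treated all classical series, for the transfer matrix of the vector representation~\cite{LPR}. For quantum affine algebras of any type, polynomiality of Q-operators, the TQ-relations and the Bethe equations were established in~\cite{FH,FJMM}. These results concern eigenvalues rather than Bethe vectors. For modules coming from Nakajima varieties, Bethe vectors and Q-operators were obtained geometrically in~\cite{AO,PSZ}. Completeness at non-generic parameters is known for $\mathfrak{sl}(2)$~\cite{MTV09,Tarasov} and for chains of vector representations in type A~\cite{MTV14,CLV}.

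Here we treat all types and all highest weight modules at once. Let $\g$ be a simple Lie algebra with Cartan subalgebra $\h$ and simple roots $\alpha_i$, and put $d_{ij}=(\alpha_i,\alpha_j)/2$. The quantum space $V$ is a module over the Yangian of $\g$. It has finite-dimensional weight spaces and is generated by a highest weight vector $\Omega$, on which the Cartan currents act by $\lambda_i(u)$. For $m=\sum m_i\alpha_i$ with integers $m_i\ge0$, let $V_m$ be the subspace of weight $\mu=\wt\Omega-m$.

The twist is any element $g\in\exp\h$, acting on weight $\nu$ by $g^\nu$. Its centralizer $\fl\subset\g$ commutes with the transfer matrices, and $g$ is called \emph{regular} if $\fl=\h$. Let $V_m^\hw\subset V_m$ be the subspace of $\fl$-highest vectors. Let $W_\fl$ and $\rho_\fl$ be the Weyl group and Weyl vector of $\fl$. Some statements use the condition
\begin{equation}\label{nonres}
 \nu+\rho_\fl\notin W_\fl(\mu+\rho_\fl)\qquad\text{for all weights }\nu>\mu\text{ of }V .
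\end{equation}
It holds if $g$ is regular, in which case $V_m^\hw=V_m$. It also holds if $\mu$ is dominant integral for $\fl$, and therefore whenever $V$ is finite-dimensional and $V_m^\hw\ne0$.

Given roots $z=(z_{i,k})$ with $1\le k\le m_i$, put $Q_i(y)=\prod_k(y-z_{i,k})$. We write the Bethe equations as
\begin{equation}\label{bae}
 E_i(u):=\prod_{j:\,d_{ij}\neq0} Q_j(u+d_{ij})+g^{\alpha_i}\lambda_i(u)\prod_{j:\,d_{ij}\neq0} Q_j(u-d_{ij})\equiv0\mod Q_i(u)\,.
\end{equation}
That is, $E_i$ vanishes at each $z_{i,k}$ to at least the multiplicity of that root. We call $z$ \emph{singular} if some $z_{i,k}$ is a pole of $x_i^-(u)\Omega$, where $x_i^-(u)$ is the lowering current. Draw an arrow from $z_{i,k}$ to $z_{j,l}$ if $d_{ij}\ne0$ and $z_{j,l}=z_{i,k}+d_{ij}$. An oriented cycle of arrows is called a \emph{wheel}. There are no wheels for $\mathfrak{sl}(2)$.

We will construct an off-shell Bethe vector $\BB(z)$, a space $\W_m$ of rational functions of $z$ that contains its components, and a subspace $\cC_m\subset\W_m$ of unwanted terms. Both spaces are stable under multiplication by symmetric polynomials. A linear functional $\tau$ on $\W_m$ that vanishes on $\cC_m$ is called a \emph{twisted trace}. Applied componentwise, it gives a vector $\tau(\BB)\in V_m$. The basic example is evaluation at a solution of \eqref{bae}, after multiplication by the product $\Pi$ of all $z_{i,k}-z_{j,l}$ with $i<j$ and $d_{ij}\ne0$.

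\begin{theorem}
Let $\bT_F(y)$ be the transfer matrix of a finite-dimensional auxiliary module $F$, and let $\Lambda_F(y)$ be the expression \eqref{Lambda} in the Q-functions.
\begin{enumerate}
\item[(i)] Every twisted trace satisfies $\bT_F(y)\,\tau(\BB)=\tau\big(\Lambda_F(y)\BB\big)$.
\item[(ii)] Assume \eqref{nonres}. Then $\tau\mapsto\tau(\BB)$ is a bijection from twisted traces onto $V_m^\hw$. On $V_m^\hw$ there are commuting operators $\bQ_i(y)$, monic polynomials of degree $m_i$, which satisfy the TQ-relations \eqref{TQ} for all $F$, and
\begin{equation}\label{main}
 \bQ_i(y)\,\tau(\BB)=\tau\big(Q_i(y)\BB\big)\,.
\end{equation}
For regular $g$ the TQ-relations determine these operators uniquely.
\item[(iii)] Let $z$ be non-singular, with coinciding roots allowed. Then $|z\rangle=(\Pi\BB)(z)$ is finite. If \eqref{bae} holds, then $\bT_F(y)|z\rangle=\Lambda_F(y)|z\rangle$ and, under \eqref{nonres},
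\begin{equation}\label{onshell}
 \bQ_i(y)\,|z\rangle=\prod_{k=1}^{m_i}(y-z_{i,k})\,|z\rangle\,.
\end{equation}
Assume \eqref{nonres} and suppose also that $z$ has no wheel. Then $(Q_i)$ is a joint eigenvalue of the Q-operators if and only if \eqref{bae} holds. In that case $|z\rangle$ is nonzero and spans the eigenspace, and the dimension of the generalized eigenspace is the multiplicity of the solution $z$.
\item[(iv)] If $V$ is irreducible, then $\W_m$ is given by the explicit formula \eqref{irred}. Under \eqref{nonres}, every joint eigenspace of the Q-operators whose roots contain no wheel is then one-dimensional, even if the roots are singular.
\end{enumerate}
\end{theorem}

To our knowledge, the completeness and non-vanishing statements are new in this generality already for $\mathfrak{sl}(3)$. Some hypothesis like \eqref{nonres} is needed in (ii). For the trivial module of $\mathfrak{sl}(2)$ with $g=1$ and one root, every $z$ solves \eqref{bae} although $V_m=0$.

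The paper is arranged as follows. Section~\ref{sec:T} collects the facts we quote and introduces the TQ-relations. Section~\ref{sec:fcr} derives the commutation relations, and Section~\ref{sec:B} constructs the Bethe vectors. The theorem is proved in Section~\ref{sec:Q}. In Section~\ref{sec:H} we specialize it to the oscillator Q-operator of~\cite{Frassek}. Two technical arguments are given in the appendices.

\section{Transfer matrices and Q-operators}\label{sec:T}
We follow the conventions of~\cite{GTLW} with $\hbar=1$. The Yangian $Y$ is generated by the coefficients of $x_i^\pm(u)=\sum_{r\ge0}x^\pm_{i,r}u^{-r-1}$ and $\xi_i(u)=1+\sum_{r\ge0}\xi_{i,r}u^{-r-1}$. It contains $U(\g)$, is locally finite under the adjoint action of $\g$, and has a triangular decomposition $Y\cong Y^-\otimes Y^0\otimes Y^+$. Subscripts on $Y^\pm$ denote weight components. We have $[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\xi_{i,r+s}$. The algebra $Y^+$ is presented by the Serre relations for the $x^+_{i,0}$ together with
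\begin{equation}\label{quad}
 [x^+_{i,r+1},x^+_{j,s}]-[x^+_{i,r},x^+_{j,s+1}]=d_{ij}\big(x^+_{i,r}x^+_{j,s}+x^+_{j,s}x^+_{i,r}\big)\,,
\end{equation}
see~\cite[Section 2]{HZ}.

The algebra $Y^0$ is the symmetric algebra of the span $H$ of the coefficients of the $\log\xi_i(u)$. The commutator of the coefficient of $u^{-r-1}$ with $x^\pm_{j,s}$ is $\pm(\alpha_i,\alpha_j)x^\pm_{j,s+r}$ plus lower modes, with coefficients independent of $s$. A triangular change of basis therefore gives a basis $p_{i,r}$, $r\geq 0$, of $H$ with
\begin{equation}\label{p}
 [p_{i,r},x^\pm_{j,s}]=\pm\delta_{ij}\,x^\pm_{j,s+r}\,.
\end{equation}
The coproduct is primitive on $\g$, and
\begin{equation}\label{Dp}
 \Delta(p_{i,1})=p_{i,1}\otimes1+1\otimes p_{i,1}-\sum_{\beta>0}\beta_i\,x^-_\beta\otimes x^+_\beta\,.
\end{equation}
Here $\beta=\sum\beta_i\alpha_i$ runs over the positive roots, and $x_\beta^\pm\in\g$ are dual root vectors.

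Let $\mathsf s_y$ be the shift $u\mapsto u-y$ of the currents. Put $\Delta_y=(\mathsf s_y\otimes1)\Delta$ and $\Delta^\op_y=(\mathsf s_y\otimes1)\Delta^\op$. We use the following properties of Drinfeld's universal R-matrix $\R=\R(y)\in Y^{\otimes2}[[y^{-1}]]$, all proved in~\cite{GTLW}.
\begin{enumerate}
\item[(R1)] $\R$ has weight zero and begins with $1+y^{-1}\mathsf C$, where $\mathsf C$ is the Casimir tensor. It satisfies $\R\,\Delta_y(x)=\Delta_y^\op(x)\,\R$ and $(1\otimes\Delta)\R=\R_{13}\R_{12}$.
\item[(R2)] $\R=\R^+\R^0\R^-$. The coefficients of $\R^\pm-1$ lie in $\sum_{\gamma>0}Y^\pm_{\pm\gamma}\otimes Y^\mp_{\mp\gamma}$, and those of $\log\R^0$ lie in $H\otimes H$.
\item[(R3)] $\R^-$ conjugates $\Delta_y$ to the Drinfeld coproduct, and $\R^0$ conjugates the latter to its opposite. We need only the following two instances, where $h\in H$:
\[
 \R^-\Delta_y(h)(\R^-)^{-1}=\mathsf s_y(h)\otimes1+1\otimes h\,,\qquad
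 (\R^0)^{-1}(1\otimes x^+_{i,r})\R^0=\xi_i(z-y)\otimes x^+_{i,r}\,.
\]
In the last expression $\xi_i(z-y)$ is expanded in $y^{-1}$, and $z^k$ raises $r$ by $k$.
\end{enumerate}

For a finite-dimensional $Y$-module $F$, write $\R_F$, $\R_F^\pm$ and $\R^0_F$ for the series with first factor evaluated on $F$. The transfer matrix is $\bT_F(y)=\tr_F(g\R_F)$. The coefficients of all $\bT_F$ generate a commutative algebra $\mathcal B$ inside the algebra of invariants $Y^\fl$. Ilin and Rybnikov proved that the fundamental modules $F$ already give a maximal commutative subalgebra of $Y^\fl$~\cite[Theorem A]{IR}.\footnote{Using $\R^{-1}$ in place of $\R$ replaces $F$ by its dual and $g$ by $g^{-1}$, which does not change $\fl$.} The center $Z(\fl)$ of $U(\fl)$ is central in $Y^\fl$, so
\begin{equation}\label{center}
 Z(\fl)\subset\mathcal B\,.
\end{equation}

Next we define the expected eigenvalues. Let $\lambda:Y^0\to\C$ be the character by which $Y^0$ acts on $\Omega$. Let $\Sy_m$ be the ring of polynomials in $z$ that are symmetric in the variables of each color $i$. For $b\in Y$ of weight zero, project $b$ to $Y^0$ along the triangular decomposition and substitute
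\[
 p_{i,r}\mapsto\lambda(p_{i,r})-\sum_kz_{i,k}^r\,.
\]
This defines an algebra homomorphism $b\mapsto\Lambda_b\in\Sy_m$. For $c\in Z(\fl)$ the result is the constant $\chi_\mu(c)$ by which $c$ acts on $\fl$-highest vectors of weight $\mu$.

By (R2), the projection of $\bT_F$ is $\sum_\psi g^{\wt\psi}e^{\ell_\psi}$. Here $\psi$ runs over the generalized eigenvalues of $Y^0$ on $F$, counted with multiplicity, and $\ell_\psi=(\psi\otimes1)\log\R^0\in H[[y^{-1}]]$. The eigenvalue of $\xi_i(u)$ is a rational function $\psi_i(u)=\prod_n(u-a_{i,n})/(u-b_{i,n})$. By (R3), $e^{-\operatorname{ad}\ell_\psi}$ multiplies $x^+_{i,r}$ by $\psi_i(z-y)$. Comparing with \eqref{p}, the image of $\bT_F$ is
\begin{equation}\label{Lambda}
 \Lambda_F(y)=\sum_\psi g^{\wt\psi}e^{\lambda(\ell_\psi)}\prod_{i,k}\psi_i(z_{i,k}-y)
 =\sum_\psi g^{\wt\psi}e^{\lambda(\ell_\psi)}\prod_{i,n}\frac{Q_i(y+a_{i,n})}{Q_i(y+b_{i,n})}\,.
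\end{equation}
This is the $q$-character of $F$ with Baxter's substitution. Denote the last expression by $\Lambda_F[Q]$. The TQ-relations are the equations
\begin{equation}\label{TQ}
 \bT_F(y)=\Lambda_F[\bQ](y)\,,\qquad \bQ_i(y)=y^{m_i}\exp\Big(-\sum_{r\ge1}\frac{\mathbf p_{i,r}}{r\,y^r}\Big)\,,
\end{equation}
for commuting operators $\mathbf p_{i,r}$.

For regular $g$ these equations have at most one solution. Indeed, for $r\ge1$ the coefficient of $y^{-r-1}$ in $\Lambda_F[\bQ]$ is $-\sum_i(\omega_F,\alpha_i)\mathbf p_{i,r}$ plus a polynomial in the $\mathbf p_{j,s}$ with $s<r$, where $\omega_F=\sum_\psi g^{\wt\psi}\wt\psi$. Let $F$ run over the fundamental modules. The determinant of the $\omega_F$ is the Jacobian of their characters. It is Weyl anti-invariant with highest term $g^\rho$, so it is a nonzero multiple of the Weyl denominator and does not vanish at regular $g$. Hence \eqref{TQ} determines the $\mathbf p_{i,r}$ recursively, as polynomials in the coefficients of the transfer matrices. Existence and polynomiality of the solution will come from the Bethe ansatz.

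\section{Fundamental commutation relations}\label{sec:fcr}
We need two estimates for the coproduct. Give the monomial $x^+_{i_1,r_1}\cdots x^+_{i_N,r_N}$ the degree $(\sum r_a,N)$, and order degrees lexicographically. For a monomial $a$ and for $h\in H$,
\begin{align}
 \Delta(a)-1\otimes a&\in Y\otimes\operatorname{span}\{\text{monomials of smaller degree}\}\,,\label{est1}\\
 \Delta(h)-h\otimes1-1\otimes h&\in\sum_{\gamma>0}Y^-_{-\gamma}\otimes Y^+_\gamma\,.\label{est2}
\end{align}
It suffices to prove \eqref{est1} for generators, and it is clear for $x^+_{i,0}$. Induction with $x^+_{i,r+1}=[p_{i,1},x^+_{i,r}]$ and \eqref{Dp} shows that the second factor of $\Delta(x^+_{i,r+1})-1\otimes x^+_{i,r+1}$ involves only monomials with $\sum r_a\le r$. For \eqref{est2}, solve the first formula in (R3) for $\Delta_y(h)$ and take the coefficient of $y^0$.

Let $V^*$ be the graded dual of $V$, which is a right $Y$-module, and let $\Omega^*$ be dual to $\Omega$. We make $V^*\otimes Y$ a $Y$-bimodule by
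\[
 x\cdot(\eta\otimes a)=\eta\otimes xa\,,\qquad(\eta\otimes a)\cdot x=(\eta\otimes a)\Delta(x)\,.
\]
By \eqref{est1}, the subspace
\[
 \W=V^*\otimes Y^+=\bigoplus_m\W_m\,,\qquad\W_m=\bigoplus_{0\le n\le m}V_n^*\otimes Y^+_{m-n}\,,
\]
is a $Y^+$-bimodule. By \eqref{est2}, the commuting operators
\begin{equation}\label{star}
 h\star w=\lambda(h)w+h\cdot w-w\cdot h\,,\qquad h\in H\,,
\end{equation}
preserve $\W_m$. They send $\eta\otimes a$ with $\eta\in V_n^*$ to $\eta(\lambda(h)-h)\otimes a+\eta\otimes[h,a]$, plus terms with smaller $n$. They also obey the Leibniz rule
\begin{equation}\label{leib}
 h\star(x\cdot w\cdot x')=[h,x]\cdot w\cdot x'+x\cdot(h\star w)\cdot x'+x\cdot w\cdot[h,x']\,.
\end{equation}

Fix $F$, and let $\Delta_F$ and $\Delta_F^\op$ be $\Delta_y$ and $\Delta^\op_y$ with the first factor evaluated on $F$. Laurent series in $y^{-1}$ with coefficients in $\End F\otimes Y$ act from both sides on those with coefficients in $\End F\otimes V^*\otimes Y$. Define the monodromy
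\[
 \bM(\eta\otimes a)=\Delta_F(a)\cdot(\eta\R_F\otimes1)\,.
\]
Coassociativity and the intertwining relation in (R1) give the first identity below. The intertwining relation and $(1\otimes\Delta)\R=\R_{13}\R_{12}$ give the second:
\begin{align}
 \bM(x\cdot w\cdot x')&=\Delta_F(x)\cdot\bM(w)\cdot\Delta_F(x')\,,\label{fcr1}\\
 \R_F\cdot\bM(\eta\otimes a)&=\Delta_F^\op(a)\cdot(\eta\otimes1)\cdot\R_F\,.\label{fcr2}
\end{align}

Now put $\bX(w)=\R_F^-\cdot\bM(w)\cdot(\R_F^-)^{-1}$. The use of a triangular factor of $\R$ in connection with Bethe vectors goes back to~\cite{EKP}. For $w\in\W$, the entries of $\bM(w)$ and $\bX(w)$ have coefficients in $\W$. On the other hand, \eqref{fcr2} and (R2) give
\begin{equation}\label{X}
 \bX(\eta\otimes a)=(\R^0_F)^{-1}(\R^+_F)^{-1}\Delta_F^\op(a)\cdot(\eta\otimes1)\cdot\R^+_F\R^0_F\,.
\end{equation}
None of the factors in \eqref{X} lowers the weight of $F$. The weight-preserving parts of $\R_F^+$ and $\Delta^\op_F(a)$ are $1$ and $1\otimes a$, the latter by \eqref{est1} and the counit axiom. So $\bX(w)$ is triangular, and its weight-preserving part is $(\R_F^0)^{-1}\cdot w\cdot\R_F^0$. Choose a weight basis of $F$ in which $Y^0$ is triangular. We obtain
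\begin{equation}\label{trX}
 \tr_F\big(g\bX(w)\big)=\sum_\psi g^{\wt\psi}\,e^{-\ell_\psi}\cdot w\cdot e^{\ell_\psi}
 =\sum_\psi g^{\wt\psi}\,e^{\lambda(\ell_\psi)-\ell_\psi\star}\,w\,.
\end{equation}

\section{Off-shell Bethe vectors}\label{sec:B}
We now realize $\W_m$ as a space of functions. The shuffle product of two color-symmetric rational functions is
\[
 (f*f')(z)=\sum_{z=z'\sqcup z''}f(z')f'(z'')\prod_{z_{i,k}\in z',\ z_{j,l}\in z''}\frac{z_{i,k}-z_{j,l}+d_{ij}}{z_{i,k}-z_{j,l}}\,.
\]
As is well known, cf.~\cite{Enriquez}, the assignment $x^+_{i,r}\mapsto z_{i,1}^r$ extends to an algebra homomorphism $\sh$ on $Y^+$. Relation \eqref{quad} is immediate. The Serre relations hold because, by induction on $k$, the element $(\operatorname{ad}x^+_{i,0})^kx^+_{j,0}$ with $i\ne j$ is sent to
\[
 k!\prod_{l=0}^{k-1}(2d_{ij}+l\,d_{ii})\Big/\prod_{a=1}^k(z_{i,a}-z_{j,1})\,.
\]
The map $\sh$ turns $\operatorname{ad}p_{i,r}$ into multiplication by $\sum_kz_{i,k}^r$, and $\Pi\sh(Y_m^+)\subset\Sy_m$. The following two facts are proved in the appendices.
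\begin{enumerate}
\item[(A)] The assignment $\sum_kz_{i,k}^r\mapsto p_{i,r}\star$ makes $\W_m$ a torsion-free $\Sy_m$-module, and $\sh$ is injective.
\item[(B)] If $z^\circ$ has no wheel, then some element of $\Pi\sh(Y_m^+)$ is nonzero at $z^\circ$.
\end{enumerate}

By \eqref{p} we have $x^-_{i,r}\Omega=(\lambda(p_{i,1})-p_{i,1})^rx^-_{i,0}\Omega$, so $x_i^-(u)\Omega$ is rational. Let $\kappa_i(u)$ be its denominator and put $K=\prod_{i,k}\kappa_i(z_{i,k})$. Thus $z$ is non-singular exactly when $K(z)\ne0$. The poles of $\lambda_i(u)=1+\langle\Omega^*,x^+_{i,0}x^-_i(u)\Omega\rangle$ are zeros of $\kappa_i$.

The space $V_n$ is spanned by the vectors $x^-_{i_1,r_1}\cdots x^-_{i_N,r_N}\Omega$. Let $u_a$ denote the operation of raising $r_a$ by one. On these vectors $\lambda(p_{i,r})-p_{i,r}$ acts as the power sum of the $u_a$ of color $i$, and $\kappa_{i_N}(u_N)$ acts as zero. Hence $K$ annihilates the graded piece $V_n^*\otimes Y^+_{m-n}$ for every $n\ne0$. A power of $K$ therefore maps $\W_m$ into $\Omega^*\otimes Y_m^+\cong Y_m^+$. Consequently $\sh$ extends uniquely to an $\Sy_m$-linear map
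\[
 \Phi:\W_m\longrightarrow\Pi^{-1}\Sy_m[K^{-1}]\,,
\]
which is injective by (A). This identifies $\W_m$ with the space of functions used in the introduction.

We define the off-shell Bethe vector $\BB=\BB_m(z)$ by
\[
 \langle\eta,\BB_m(z)\rangle=\Phi(\eta\otimes1)\,,\qquad\eta\in V_m^*\,.
\]
Let $\sigma$ denote multiplication by $\prod_{i,k}\lambda_i(z_{i,k})$, which respects the shuffle product. We claim that
\begin{equation}\label{bimod}
 \Phi(x\cdot w\cdot x')=\sh(x)*\Phi(w)*\sigma\sh(x')\,,\qquad x,x'\in Y^+.
\end{equation}
By \eqref{leib}, both sides are linear over symmetric polynomials in the union of all variables. Multiplying by a power of $K$, we may therefore assume $w\in\Omega^*\otimes Y^+$. This proves the case $x'=1$.

Applying $\Phi$ to $p_{i,1}\star(\eta\otimes1)$ and using \eqref{Dp} now gives
\begin{equation}\label{rec}
 \Big(\sum_kz_{i,k}-\lambda(p_{i,1})+p_{i,1}\Big)\BB_m=\sum_{\beta>0}\beta_i\,\sh(x_\beta^+)*x^-_\beta\,\BB_{m-\beta}\,,\qquad\BB_0=\Omega\,.
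\end{equation}
This recursion determines $\BB_m$. In particular $\BB_{\alpha_i}(z)=x_i^-(z)\Omega$.

To finish the proof of \eqref{bimod}, it suffices to take $x=1$ and $x'=x^+_{i,r}$. By the reduction above and the case $x'=1$, we may take $w=\Omega^*\otimes1$. By linearity we may then take $r=0$. The left side becomes $\langle\Omega^*,x^+_{i,0}x_i^-(z)\Omega\rangle+1=\lambda_i(z)$, as required.

Suppose that $V$ is irreducible, so that $V^*=\Omega^*Y^+$. For $\eta\in V_n^*$, the difference $(\eta\otimes1)\cdot x^+_{i,r}-\eta x^+_{i,r}\otimes1$ involves only spaces $V^*_{n'}$ with $n'$ of height at most that of $n$. By induction on the height, $\Omega^*\otimes1$ generates the bimodule $\W$. Hence
\begin{equation}\label{irred}
 \Phi(\W)=\operatorname{span}\big(\sh(Y^+)*\sigma\sh(Y^+)\big)\,.
\end{equation}

\section{From Q-operators to Q-functions}\label{sec:Q}
\subsection{Unwanted terms}
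For $x\in Y^+_\gamma$ and $w\in\W$ define the twisted commutator
\[
 [x,w]_g=x\cdot w-g^\gamma\,w\cdot x\,.
\]
The space of unwanted terms $\cC=\bigoplus\cC_m$ is the span of these elements. By \eqref{leib}, $\cC_m$ is an $\Sy_m$-submodule. Since $[xx',w]_g=[x,x'\cdot w]_g+g^\gamma[x',w\cdot x]_g$, it is spanned by the $[x^+_{i,r},w]_g$.

Let $A=\sum_ke_k\otimes x_k\in\End F\otimes Y^+$ have total weight $\gamma$, with homogeneous $e_k$ and $x_k$. Cyclicity of the trace gives, for $N\in\End F\otimes\W$,
\begin{equation}\label{cyc}
 \tr_F\,g\big(A\cdot N-g^\gamma N\cdot A\big)=\sum_k\big[x_k,\tr_F(g\,e_kN)\big]_g\,.
\end{equation}
Put $\mathsf T_F(w)=\tr_F(g\bM(w))$. Apply \eqref{cyc} with $A=\R_F^-$, $\gamma=0$ and $N=\bM(w)\cdot(\R_F^-)^{-1}$. Together with \eqref{trX} and \eqref{Lambda} this yields, coefficientwise in $y$,
\begin{equation}\label{offshell}
 \mathsf T_F(w)\equiv\Lambda_F(y)\star w\mod\cC\,.
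\end{equation}
For $w=\eta\otimes1$ the left side is $\eta\bT_F(y)\otimes1$. Applying a twisted trace proves part (i).

\subsection{Completeness}
We show that the center of $U(\fl)$ acts on the quotient $\W_m/\cC_m$ in two ways, and compare them. This is modelled on the Casselman--Osborne argument in Lie algebra cohomology~\cite{CO}.

Let $\W'_m=\bigoplus_{0<n\le m}Y_n^+\otimes\W_{m-n}$, and let $\partial(x\otimes w)=[x,w]_g$, so that $\cC_m=\partial\W_m'$. Writing $\Delta_F(x)=\sum e_k\otimes x_k$, define
\[
 \mathsf T'_F(x\otimes w)=\sum_{k:\ \wt x_k\ne0}x_k\otimes\tr_F\big(g\,e_k\bM(w)\big)\,.
\]
This is a twisted form of the trace map of Hochschild homology~\cite{Loday}. The coefficients of $\mathsf T_F$ and $\mathsf T'_F$ preserve $\W_m$ and $\W'_m$, because $\R$ has weight zero. By \eqref{fcr1} and \eqref{cyc},
\[
 \mathsf T_F\,\partial=\partial\,\mathsf T'_F\,.
\]

Filter $\W_m$ by the degree of its $Y^+$ factor, and $\W_m'$ by the sum of the degrees of its two $Y^+$ factors. All filtered pieces are finite-dimensional. By \eqref{est1}, $\mathsf T_F$ and $\mathsf T'_F$ preserve these filtrations. On the associated graded spaces they act only on the factor $V^*$, by $\eta\mapsto\eta\bT_F$.

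Now assume \eqref{nonres}. A joint eigenvector of $Z(\fl)$ in $V_n$, with $n<m$, can be raised to an $\fl$-highest vector of some weight $\nu>\mu$. Its central character is therefore $\chi_\nu$, which differs from $\chi_\mu$ by \eqref{nonres} and Harish-Chandra's theorem. Only finitely many such characters occur. So we can choose $c\in Z(\fl)$ with
\[
 \chi_\mu(c)=0\,,\qquad c\text{ invertible on }V_n\text{ for all }n<m\,.
\]
By \eqref{center}, $c$ is a polynomial in the coefficients of transfer matrices. Evaluate the same polynomial on the coefficients of the $\mathsf T_F$ and of the $\mathsf T'_F$. This gives locally finite operators $\mathsf c$ on $\W_m$ and $\mathsf c'$ on $\W_m'$, with $\mathsf c\,\partial=\partial\,\mathsf c'$. Both act by $c$ on the associated graded spaces. Moreover $\mathsf c$ restricts to $c$ on $V_m^*\otimes1$.

Decompose $\W_m=\W^0\oplus\W^\times$, where $\W^0$ is the generalized kernel of $\mathsf c$ and $\W^\times$ is the sum of its other generalized eigenspaces. We make three observations.
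\begin{enumerate}
\item By \eqref{offshell}, $\mathsf c$ acts on $\W_m/\cC_m$ by $\Lambda_c=\chi_\mu(c)=0$. Hence $\W^\times=\mathsf c\,\W^\times\subset\cC_m$.
\item Only the spaces $V_n^*$ with $n<m$ occur in $\W'_m$, so zero is not an eigenvalue of $\mathsf c'$. Hence $\cC_m=\partial\W_m'\subset\W^\times$.
\item For the same reason, zero is not an eigenvalue of $\mathsf c$ on $\W_m/(V_m^*\otimes1)$. Hence $\W^0$ is the generalized kernel of $c$ on $V_m^*$.
\end{enumerate}
Thus $\cC_m=\W^\times$, and $\tau\mapsto\tau(\BB)$ is a bijection from twisted traces onto the generalized kernel of $c$ on $V_m$.

This generalized kernel is $V_m^\hw$. It contains $V_m^\hw$ because $\chi_\mu(c)=0$. Conversely, a raising operator of $\fl$ maps it into the generalized kernel of $c$ on some $V_n$ with $n<m$, which is zero.

The twisted traces form an $\Sy_m$-module, so \eqref{main} defines commuting monic polynomials $\bQ_i(y)$ on $V_m^\hw$. They satisfy \eqref{TQ} by part (i). Uniqueness for regular $g$ was shown in Section~\ref{sec:T}. This proves (ii). In particular,
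\begin{equation}\label{dual}
 (V_m^\hw)^*\cong\W_m/\cC_m\,,
\end{equation}
with $\bQ_i(y)$ acting as multiplication by $Q_i(y)$.

\subsection{Bethe equations}
Put $\widetilde\Phi=\Pi\Phi$. From \eqref{bimod} we find, for $w\in\W_{m-\alpha_i}$,
\begin{equation}\label{res}
 \widetilde\Phi\big([x^+_{i,r},w]_g\big)=\pm\frac1{d_{ii}}\sum_k\frac{z_{i,k}^r\,E_i(z_{i,k})}{Q_i'(z_{i,k})}\;\widetilde\Phi(w)(z\setminus z_{i,k})\,.
\end{equation}
The sign comes from the ordering of the factors in $\Pi$.

Fix a non-singular point $z^\circ$, and let $\cO$ be the local ring of $\Sy_m$ at $z^\circ$. Then $\widetilde\Phi(\W_m)\subset\cO$, so $|z^\circ\rangle$ is finite. Regarding $u$ as the omitted root identifies $\Sy_{m-\alpha_i}[u]$ with $\Sy_m[u]/(Q_i)$. Since $K(z^\circ)\ne0$, both $E_i(u)$ and $f_w(u)=\widetilde\Phi(w)(z\setminus u)$ define elements of $\cO[u]/(Q_i)$. By Lagrange interpolation, the sum in \eqref{res} is the coefficient of $u^{m_i-1}$ in the remainder of $u^rE_if_w$ modulo $Q_i$. This description remains valid when roots coincide.

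Let $J\subset\cO$ be the ideal generated by the coefficients of the remainders of all $E_i$ modulo $Q_i$. We have just shown that $\widetilde\Phi(\cC_m)\subset J$. The Bethe equations \eqref{bae} hold at $z^\circ$ exactly when $J\ne\cO$, and the multiplicity of the solution is by definition $\dim\cO/J$. If they hold, then $\tau(w)=\widetilde\Phi(w)(z^\circ)$ is a twisted trace with $\tau(\BB)=|z^\circ\rangle$. Parts (i) and (ii) now give the eigenvalue equations in (iii), including \eqref{onshell}.

Suppose in addition that $z^\circ$ has no wheel. By (B), $\widetilde\Phi$ identifies the localization of $\W_m$ at $z^\circ$ with $\cO$. Subsets of $z^\circ$ have no wheel either. So by (B) again, the $f_w$ have no common zero among the maximal ideals of $\cO[u]/(Q_i)$, and the elements $u^rf_w$ span this ring over $\cO$. The pairing given by the coefficient of $u^{m_i-1}$ is perfect. Hence $\widetilde\Phi(\cC_m)$ generates $J$, and
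\[
 (\W_m/\cC_m)_{z^\circ}\cong\cO/J\,.
\]
By \eqref{dual}, the generalized eigenspace at $z^\circ$ is dual to $\cO/J$. It is nonzero exactly when \eqref{bae} holds. In that case its only eigenvector, up to a scalar, is evaluation at $z^\circ$, which corresponds to $|z^\circ\rangle$. This proves (iii).

If $V$ is irreducible, then $\Omega^*\otimes1$ generates the bimodule $\W$. Modulo twisted commutators, right factors can be moved to the left, so $\W_m/\cC_m$ is a quotient of $Y_m^+$. By (A) and (B), the localization of $Y_m^+$ at any point without a wheel is isomorphic to $\cO$, whether or not the point is singular. By \eqref{dual}, the eigenspace there has dimension at most one. This proves (iv).

Finally, we describe the eigenvectors at an arbitrary point $z^\circ$, with maximal ideal $\mathfrak m\subset\Sy_m$. For large $N$, the space $I=K^N\widetilde\Phi(\W_m)$ is an ideal of $\Sy_m$. By (ii), an eigenvector corresponds to a twisted trace that vanishes on $\mathfrak mI$. By the Artin--Rees lemma it vanishes on $I\cap\mathfrak m^k$ for some $k$, so it extends to $\Sy_m/\mathfrak m^k$. Thus every eigenvector is a finite combination of Taylor coefficients of $K^N\Pi\BB$ at its own roots. The combinations that occur are exactly those defined by such twisted traces.

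\section{The Heisenberg chain}\label{sec:H}
Let $\g=\mathfrak{sl}(2)$, and let $V$ be the homogeneous chain of $N$ irreducible spin-$s$ modules. It is irreducible over the Yangian~\cite[Section 3.3]{Molev}. In the notation of~\cite{Frassek},
\[
 g=e^{-2\mathrm i\phi S_3}\,,\qquad\lambda(u)=\frac{\alpha(u)}{\delta(u)}\,,\qquad\alpha(u)=(u+s)^N\,,\qquad\delta(u)=(u-s)^N\,.
\]
Take $F=\C^2$ with $\psi(u)=(u\pm1)/u$. Up to a scalar series, $\R_F$ is the usual monodromy with entries $\mathrm A,\mathrm B,\mathrm C,\mathrm D$. With $\bT=e^{-\mathrm i\phi}\mathrm A+e^{\mathrm i\phi}\mathrm D$, relation \eqref{TQ} is Baxter's equation for $\bQ_+(y)=e^{\mathrm iy\phi}\bQ(y)$:
\begin{equation}\label{baxter}
 \bT(y)\bQ_+(y)=\alpha(y)\bQ_+(y-1)+\delta(y)\bQ_+(y+1)\,.
\end{equation}

The oscillator Q-operator of~\cite{Frassek}, defined for $e^{2\mathrm i\phi}\ne1$, belongs to the commuting family and satisfies \eqref{baxter}~\cite{BLMS,FLMS}. It is $e^{\mathrm iy\phi}$ times the normalized trace of a product of Lax operators
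\[
 e^{\bar{\mathbf a}S_-}\,\frac{\Gamma(y-S_3)}{\Gamma(y-s)}\,e^{-\mathbf aS_+}\,.
\]
The middle factor is monic of degree $s-S_3$. On $V_m$ the leading term of the product is therefore $y^me^{\bar{\mathbf a}S_-^{\rm tot}}$, whose normalized trace is $y^m$. By the uniqueness shown in Section~\ref{sec:T}, the oscillator Q-operator equals $e^{\mathrm iy\phi}\bQ(y)$.

The Bethe vectors agree as well. Put $\BB'(z)=\prod_k\big(\mathrm B(z_k)/\delta(z_k)\big)\Omega$ and $f(u,v)=(u-v+1)/(u-v)$. The standard action formula~\cite{Faddeev} reads
\[
 \mathrm D(u)\BB'(z)=\delta(u)\prod_kf(u,z_k)\,\BB'(z)-\sum_k\frac{\mathrm B(u)}{u-z_k}\prod_{l\ne k}f(z_k,z_l)\,\BB'(z\setminus z_k)\,.
\]
By (R2), $\mathrm D$ is proportional to the lower diagonal entry of $\R^0_F$. By (R3), on $V_m$ the coefficient of $u^{-2}$ in $\mathrm D(u)/\delta(u)$ is then $\binom m2+\lambda(p_1)-p_1$. Divide the action formula by $\delta(u)$ and take the coefficient of $u^{-2}$. The result is the recursion \eqref{rec}, so $\BB'=\BB$.

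Thus \eqref{onshell} contains the main result of~\cite{Frassek}, and it extends that result in three ways. It applies to repeated roots and to roots differing by $\pm1$. Every solution of \eqref{bae} with $z_k\ne s$ gives a nonzero vector. All remaining eigenvectors are the regularized Bethe vectors of Section~\ref{sec:Q}, with one eigenvector for each eigenvalue of $\bQ_+$. The operator $\bQ_-$ is obtained by the spin flip described in~\cite{Frassek}.

\section{Conclusion}
The Bethe ansatz for a rational chain of any type amounts to the isomorphism \eqref{dual}. It identifies the dual of the space of $\fl$-highest states with a space of rational functions modulo twisted commutators, on which the Q-operators act by multiplication. It describes the whole spectrum, including Jordan blocks, and needs neither nesting nor a genericity assumption.

Some questions remain open. We have not decided whether the eigenspaces of an irreducible module stay one-dimensional when the roots contain a wheel. Nor have we shown that singular roots and wheels disappear for a generic twist, so the general completeness statement uses twisted traces and not only evaluations. Uniqueness of the solution of the TQ-relations was proved only for regular twists, and the comparison with the oscillator traces and the standard Bethe vectors was carried out only for $\mathfrak{sl}(2)$. The supersymmetric and $q$-deformed chains are not covered. Since the proof rests mainly on the Gauss decomposition of $\R$, we expect that it can be adapted to them.

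\section*{Appendices}
\appendix
\section{Proof of (A)}
Let $F$ be the $i$-th fundamental module, with highest vector $f_0$, and put $f_1=x^-_{i,0}f_0$. Both vectors span their weight spaces, and $x^-_{i,r}f_0=c_i^rf_1$ for some $c_i\in\C$. The matrix entry $X_i(w)=\langle f_0^*,\bX(w)f_1\rangle$ defines a map
\[
 X_i:\W_m\longrightarrow\W_{m-\alpha_i}((y^{-1}))\,.
\]
By \eqref{fcr1} and (R3), we have $\bX(h\star w)=[\mathsf s_y(h)|_F,\bX(w)]+h\star\bX(w)$ for $h\in H$. Hence
\begin{equation}\label{semi}
 X_i(p_{j,r}\star w)=p_{j,r}\star X_i(w)+\delta_{ij}(y+c_i)^rX_i(w)\,.
\end{equation}
We claim that for $m\ne0$ the common kernel $\mathcal N\subset\W_m$ of the $X_i$ is zero. This is analogous to the cyclicity theorems of~\cite{HZ}.

In the entry of \eqref{X} that defines $X_i$, the factors $\R_F^0$ contribute invertible series on the left and on the right. Of the other three factors, exactly one raises the weight of $F$, because $\alpha_i$ is simple. Put $R=\langle f_0^*,\R_F^+f_1\rangle$. For $w\in\mathcal N$ it follows that $w\cdot R-R\cdot w$ is a polynomial in $y$. By (R1), $R$ begins with a nonzero multiple of $x^-_{i,0}y^{-1}$. Therefore $w\cdot x^-_{i,0}=x^-_{i,0}\cdot w$. For $w=\sum\eta\otimes a$ this says
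\begin{equation}\label{zero}
 \sum\big(\eta x^-_{i,0}\otimes a+\eta\otimes[a,x^-_{i,0}]\big)=0\qquad\text{for all }i\,.
\end{equation}

Write $w=\sum w_n$ with $w_n\in V_n^*\otimes Y^+_{m-n}$. If $w\ne0$, take a maximal $n$ with $w_n\ne0$. By the $V_n^*$-component of \eqref{zero}, the second factor of $w_n$ commutes with all $x^-_{i,0}$. A lowest weight vector of the locally finite $\g$-module $Y$ has antidominant weight. Since $m-n\ge0$, this forces $n=m$. So the map $w\mapsto w_m$ embeds $\mathcal N$ into $V_m^*$.

Next write $w_{m-\alpha_i}=\sum_r\eta_r\otimes x^+_{i,r}$. The $V^*_{m-\alpha_i}$-component of \eqref{zero} is
\[
 w_mx^-_{i,0}\otimes1+\sum_r\eta_r\otimes\xi_{i,r}=0\,,
\]
so $w_mx^-_{i,0}=0$. By \eqref{semi}, $\mathcal N$ is stable under $\star$, so its image in $V_m^*$ is stable under $Y^0$. By \eqref{p} this image is annihilated by all $x^-_{i,r}$. Since $\Omega$ generates $V$, we have $V_m=\sum x^-_{i,r}V_{m-\alpha_i}$. Hence $\mathcal N=0$.

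We now argue by induction on $m$, starting from $\W_0=\C$. For $m_i>0$, the substitution $z_{i,m_i}=y+c_i$ embeds $\Sy_m$ into $\Sy_{m-\alpha_i}[y]$. It makes $\W_{m-\alpha_i}((y^{-1}))$ an $\Sy_m$-module, which is torsion-free, as one sees from leading coefficients in $y$. By \eqref{semi}, the maps $X_i$ embed $\W_m$ into the direct sum of these modules, with $p_{j,r}\star$ acting as the power sum. This proves the first assertion of (A).

For the second assertion, note that $Y_m^+$ is a quotient of a direct sum of polynomial rings $\C[u_1,\dots,u_N]$, one for each sequence of colors $(i_1,\dots,i_N)$. The quotient map sends $u_1^{r_1}\cdots u_N^{r_N}$ to $x^+_{i_1,r_1}\cdots x^+_{i_N,r_N}$, and $\Sy_m$ acts by multiplication. After extending scalars from $\Sy_m$ to $\C(z)$, this sum splits into lines labelled by the orderings of the variables $z_{i,k}$. By \eqref{quad}, orderings that differ by an adjacent transposition give proportional elements. So $Y_m^+$ has rank at most one. It is torsion-free, being a submodule of $\W_m$. The map $\sh$ is $\Sy_m$-linear and nonzero by (B), so it is injective.

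\section{Proof of (B)}
Since $z^\circ$ has no wheel, its roots can be listed as $u^\circ=(u_1^\circ,\dots,u_N^\circ)$, with colors $i_1,\dots,i_N$, so that no arrow points from an earlier root to a later one. Put
\[
 G=\prod_{a<b,\ d_{i_ai_b}\ne0}(u_a-u_b+d_{i_ai_b})\,,\qquad U=\prod_{a<b,\ i_a=i_b}(u_a-u_b)\,.
\]
Then $G(u^\circ)\ne0$. For every polynomial $f(u)$, the space $\Pi\sh(Y_m^+)$ contains $\sum_\pi\pi(fG/U)$, where $\pi$ runs over the color-preserving permutations.

Take $f=eU_0$. Here $U_0$ is the product of those factors of $U$ that vanish at $u^\circ$. The polynomial $e$ equals $1$ at $u^\circ$ and vanishes to order greater than $\deg U$ at the other points of the orbit of $u^\circ$. The terms with $\pi u^\circ=u^\circ$ are regular at $u^\circ$ and all take the same nonzero value there. The sum of the other terms is then regular at $u^\circ$ as well, since the total is a polynomial. That sum has denominator $U$ and a numerator vanishing to order greater than $\deg U$, so it is zero at $u^\circ$. Hence the total is nonzero at $z^\circ$.

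\end{document}
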